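\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Maker-Breaker Percolation Games:\\ The Critical Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(p,q)$-percolation game of Day and Falgas-Ravry, Maker and Breaker alternately claim $p$ and $q$ edges of a lattice, and Breaker tries to cut the origin off from infinity. In the $(p,q)$-crossing game the board is a grid of length $m$ and width $n$, and Maker tries to join its left side to its right side. We locate the critical bias for these games when one player claims a single edge per turn and the bias of the other is an arbitrary real number. Our results are as follows.
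\begin{itemize}
\item For every $p>1$, Maker wins the $(p,1)$-crossing game on boards of length $m=e^{\Omega(n)}$. Day and Falgas-Ravry had obtained $m=n+\Omega(\log n)$, and asked whether $m=(1+\varepsilon)n$ is possible.
\item Maker wins the $(1,q)$-percolation game on $\Z^2$ if and only if $q\leq 1$. This is the critical value suggested by the Harris--Kesten theorem.
\item On $\Z^d$ the critical value of $q$ lies between $d-O(d^{3/4})$ and $d-1$. It is thus asymptotically half of the value suggested by percolation. The best previous upper bound was $2d-2$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{section: introduction}
\subsection{Results and organisation of the paper}

In bond percolation on the square lattice, the slightest excess of open edges over closed ones produces an infinite cluster, and open crossings of exponentially long rectangles. Day and Falgas-Ravry~\cite{DF1,DF2} introduced two positional games in order to find out whether this phenomenon survives when the edges are shared out by two adversaries rather than by chance. We show that it does when the weaker player claims one edge at a time. We also determine asymptotically where the corresponding transition takes place in high dimensions.

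In both games Maker and Breaker alternately claim free edges of a graph, with Maker going first. Their \emph{biases} are positive real numbers $p$ and $q$: on their $t$-th turns they claim $\lfloor pt\rfloor-\lfloor p(t-1)\rfloor$ and $\lfloor qt\rfloor-\lfloor q(t-1)\rfloor$ edges respectively. An integer bias thus has its usual meaning, while a player with bias $1+1/M$ gets one edge per turn and an extra edge every $M$ turns. The \emph{$(p,q)$-crossing game} is played on the grid $\Lambda_{m\times n}$ with $m$ columns and $n$ rows of vertices. Maker wins it if she claims a path from the first column to the last, and otherwise Breaker wins. The \emph{$(p,q)$-percolation game} is played on $\Z^d$. Breaker wins it if at some point the deletion of his edges leaves the origin in a finite component, and Maker wins if this never happens.

The $(1,1)$-crossing game is Bridg-it, which Maker wins precisely when $m\leq n+1$. In~\cite[Question~6.2]{DF1} it is asked how much she gains from an extra edge every $M$ turns. It is noted there that she can win with $m=n+\Omega(\log n)$, and the problem of reaching $m=\lfloor(1+\varepsilon)n\rfloor$ is singled out. Our first theorem shows that her gain is exponential.

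\begin{theorem}\label{theorem: crossing}
There is an absolute constant $c>0$ such that the following holds. Let $p>1$ and $M=\lceil 1/(p-1)\rceil$. Then Maker has a winning strategy for the $(p,1)$-crossing game on $\Lambda_{m\times n}$ whenever
\[2\leq m\leq \exp\left(\frac{cn}{(M\log 2M)^2}\right).\]
\end{theorem}

Conversely, if the extra edges go to Breaker, then Maker can only cross boards of length $O(\log n)$; see Proposition~\ref{proposition: short boards}. The greatest length she can cross therefore jumps from at most logarithmic, to linear, to at least exponential as the ratio of the biases passes through~$1$. On the whole lattice we obtain an analogue of the Harris--Kesten theorem.

\begin{theorem}\label{theorem: plane}
Maker has a winning strategy for the $(1,q)$-percolation game on $\Z^2$ if $q\leq 1$, and Breaker has a winning strategy if $q>1$.
\end{theorem}

Our strategy for Breaker works in every dimension, and we show that the bias it requires is asymptotically optimal.

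\begin{theorem}\label{theorem: all dimensions}
There is an absolute constant $C$ such that, for all $d\geq 2$, the following hold for the $(1,q)$-percolation game on $\Z^d$:
\begin{enumerate}[(i)]
\item if $q>d-1$, then Breaker has a winning strategy;
\item if $q\leq d-Cd^{3/4}$, then Maker has a winning strategy.
\end{enumerate}
\end{theorem}

In particular Breaker wins the ordinary $(1,d)$-game on $\Z^d$, and the threshold bias in the usual integer sense is $(1+o(1))d$.

In Section~\ref{subsection: background} we discuss earlier work and the sources of our methods. Section~\ref{section: preliminaries} contains notation and two elementary bounds. In Section~\ref{section: confinement} we analyse an auxiliary \emph{confinement game}, and deduce Theorems~\ref{theorem: crossing}, \ref{theorem: plane} and~\ref{theorem: all dimensions}(i). Theorem~\ref{theorem: all dimensions}(ii) is proved in Section~\ref{section: Maker}. Section~\ref{section: other games} treats some variants, and we close in Section~\ref{section: concluding remarks} with open problems.

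\subsection{Background and motivation}\label{subsection: background}

A heuristic going back to Chv\'atal and Erd\H{o}s~\cite{CE} compares a $(1,q)$-game with the random experiment in which Maker receives each element of the board with probability $1/(1+q)$. For the percolation game on a graph with critical probability $p_c$, it predicts a transition at $q=1/p_c-1$. Harris~\cite{Harris} and Kesten~\cite{Kesten80} proved that $p_c(\Z^2)=1/2$, so by Theorem~\ref{theorem: plane} the prediction is exactly right on the square lattice. It is also right on regular trees~\cite{DF2}. However $p_c(\Z^d)\sim 1/(2d)$ as $d\to\infty$~\cite{Kesten90}, so by Theorem~\ref{theorem: all dimensions} it is out by a factor of two in high dimensions.

Most earlier results in the plane concern players with roughly twice the power of their opponent. For integers $p$ and $q$, Day and Falgas-Ravry~\cite{DF1} proved that Maker can cross arbitrarily long boards of some fixed width if and only if $p\geq 2q$. In~\cite{DF2} they showed that the percolation game on $\Z^2$ is won by Maker if $p\geq 2q$ or $p=q=1$, and by Breaker if $q\geq 2p$. Dvo\v{r}\'ak, Mond and Souza~\cite{DMS1} weakened the last condition to $q\geq(2-\frac{1}{14}+o(1))p$ for large $p$. The question of a Harris--Kesten theorem is posed in~\cite{DF2} for $p$ and $q$ both large. We do not settle that version of it; see Section~\ref{section: concluding remarks}.

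In higher dimensions, Dvo\v{r}\'ak, Mond and Souza~\cite{DMS2} showed by counting self-avoiding walks that Breaker wins the $(1,2d-2)$-game on $\Z^d$. They also showed that he almost surely wins the $(1,d-1)$-game if a positive proportion of the edges is first removed at random. For this they used the missing edges to construct a pairing which traps Maker in a box. This is the closest precedent for Section~\ref{section: confinement}. On the intact lattice there are no missing edges to use, and our pairing breaks down at a periodic set of vertices. Our main observation is that each such defect can be repaired with a bounded number of extra edges even after it has come under attack, whereas it takes the attacker many moves to make a defect irreparable. To decide which defects to repair, we use the potential method of Erd\H{o}s and Selfridge~\cite{ES} in the biased form due to Beck~\cite{Beck}.

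Maker's strategy in Section~\ref{section: Maker} is related to Conway's angel problem. Lemma~\ref{lemma: guide} follows the multi-scale approach of Kutz~\cite{Kutz} and of Bollob\'as and Leader~\cite{BL}, against a devil who spreads fractional mass as in the work of G\'acs~\cite{Gacs}. Cranston, Kinnersley, Milans, Puleo and West~\cite{CKMPW} transferred angel strategies from low to high dimensions, and proved that a directed walker in dimension $24b$ escapes a devil of bias $b$. We also use a map to a low-dimensional space. The choice of a well-spread linear map, together with a steering argument, is what gives the sharp constant.

\section{Preliminaries}\label{section: preliminaries}
\subsection{Basic definitions and notation}

We write $\Z^d$ for the nearest-neighbour lattice and $e_1,\ldots,e_d$ for its standard basis. The graph $\Lambda_{m\times n}$ is the subgraph of $\Z^2$ induced by $\{1,\ldots,m\}\times\{1,\ldots,n\}$. For a vector $x$, we denote by $\|x\|$ its $\ell^\infty$-norm and by $|x|$ its Euclidean norm. Distances and diameters refer to $\|\cdot\|$ unless stated otherwise. A \emph{round} consists of one turn of each player.

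The \emph{dual lattice} is the copy of $\Z^2$ translated by $(\frac12,\frac12)$. Every edge of $\Z^2$ crosses exactly one edge of the dual lattice, called its dual. We use the following standard fact; see~\cite[Lemma~2.1]{DF1}.

\begin{lemma}[Duality]\label{lemma: duality}
If a set of edges of $\Lambda_{m\times n}$ meets every path from the first column to the last, then the duals of these edges contain a path from $(x+\frac12,\frac12)$ to $(x'+\frac12,n+\frac12)$ for some $x,x'\in\{1,\ldots,m-1\}$.
\end{lemma}

\subsection{Elementary bounds}

Neither of the next two arguments is new. The first is the well-known pairing strategy for the $(1,1)$-game; see~\cite{DF2,DMS2}.

\begin{proposition}\label{proposition: pairing}
If $q\leq 1$, then Maker wins the $(1,q)$-percolation game on $\Z^2$.
\end{proposition}
\begin{proof}
Pair the edge $\{x,x+e_1\}$ with $\{x,x+e_2\}$. Breaker claims at most one edge per turn, so Maker can stop him from ever holding both edges of a pair. At all times there is then an infinite path from the origin, going up and to the right, which avoids his edges.
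\end{proof}

The second is the proof of~\cite[Theorem~1.2]{DF1}, rewritten for real biases. It shows that some bound on $m$ is needed in Theorem~\ref{theorem: crossing} whenever $p<2$.

\begin{proposition}\label{proposition: long boards}
Let $1\leq p<2$, $K=\lceil 7/(2-p)\rceil$ and $T=n^2+(n-1)^2$. If $m\geq(n+1)(3K^T+1)$, then Breaker wins the $(p,1)$-crossing game on $\Lambda_{m\times n}$.
\end{proposition}
\begin{proof}
Take $3K^T+1$ disjoint copies of $\Lambda_{(n+1)\times n}$ side by side, discard the vertical edges in the two outer columns of each, and call the resulting graphs \emph{strips}. Each strip has $T$ edges, and it is enough for Breaker to win on one of them. Call a strip \emph{$k$-good} if it contains exactly $k$ of his edges and he would win the $(1,1)$-crossing game on it from the current position, moving first. An empty strip is self-dual, and hence $0$-good by strategy stealing. So there are at least $3K^T$ such strips at Breaker's first turn.

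Suppose that it is Breaker's turn and that $3N$ strips are $k$-good, where $k<T$ and $N=K^{T-k}$. On each of his next $N$ turns, unless he has already won, he picks one of these strips which has not been touched in the meantime and plays a winning move in it. This is possible because at most three strips are touched per round. The chosen strip is then $(k+1)$-good for as long as Maker adds at most one edge to it. Her $N$ replies contain at most $pN+1$ edges, so after them at least $N-(pN+1)/2\geq 3N/K$ strips are $(k+1)$-good. Repeating this, Breaker wins at the latest when some strip is $T$-good.
\end{proof}

\section{The confinement game: one extra edge every $M$ turns is enough}\label{section: confinement}

Maker's task in Theorem~\ref{theorem: crossing} and Breaker's task in Theorem~\ref{theorem: all dimensions}(i) are of the same kind: each has to stop an opponent who claims one edge per turn from building a long path. We treat them together.

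\begin{definition}[Confinement game]
The \emph{$M$-confinement game} on $\Z^d$ is played by Builder and the Warden, who move alternately, Builder first. On each turn Builder claims one free edge and colours it red. The Warden colours her edges blue. She is allowed $d-1$ edges on each turn, and one more on certain \emph{bonus turns}. Among any $M$ consecutive turns of hers, at least one is a bonus turn. She need not use her full allowance.
\end{definition}

A player with bias $\beta>d-1$ has at least this allowance for $M=\lceil 1/(\beta-d+1)\rceil$, since any $M$ consecutive turns contain at least $\lfloor\beta M\rfloor\geq(d-1)M+1$ of that player's edges.

\begin{theorem}\label{theorem: confinement}
For every $d\geq2$ there is a constant $C_d$ such that, for every $M\in\mathbb{N}$, some integer $\Delta\leq C_d(M\log 2M)^d$ has the following property. Let $S\subseteq\Z^d$ be finite and non-empty, and put $k=\lfloor\log_2|S|\rfloor+1$. In the $M$-confinement game, the Warden has a strategy ensuring that every red path which starts in $S$ ends within distance $k\Delta$ of its first vertex.

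Moreover, this strategy uses only finitely many bonus edges, and it remains valid if arbitrary further free edges are coloured blue at any time.
\end{theorem}

Here is the idea. Suppose that $\Z^d$ could be oriented so that all out-degrees are at most $d$ and all directed paths have bounded diameter. The Warden could answer each red edge by claiming the other edges with the same tail. Every red path would then be the union of two directed paths, and so have bounded diameter too. The orientation we construct has these properties except at a very sparse set of vertices, which we call hubs. The Warden can \emph{seal} a hub with $2d$ bonus edges, provided she starts before Builder has played many edges near it. She cannot seal all the hubs, but she can seal enough of them to prevent Builder from hopping from one unsealed hub to the next.

We use the following parameters, in which $\rho$ is a positive integer:
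\[a=2dM,\qquad r=\rho+a,\qquad R=2r+1,\qquad P=R^d+1,\qquad \Delta=2P+4r+2.\]
We choose $\rho$ to be minimal subject to
\begin{equation}\label{equation: rho}
2^{\rho/a}\geq 2(2\Delta+1)^d.
\end{equation}
As $\Delta\leq 4R^d$, this holds as soon as $\rho\geq a\bigl(1+d\log_2(9R^d)\bigr)$. Hence $r=O(M\log 2M)$ and $\Delta=O((M\log 2M)^d)$, with implied constants depending only on $d$.

\subsection{An orientation of the lattice}

Let $\varphi(x)=x_1+Rx_2+\cdots+R^{d-1}x_d$, and call $z\in\Z^d$ a \emph{hub} if $\varphi(z)\equiv0\pmod P$. The \emph{box} of a hub $z$ is $B(z)=\{x\in\Z^d:\|x-z\|\leq r\}$.

Since $R$ is coprime to $P$, any $P$ consecutive vertices on an axis-parallel line include a hub. For each $i$, cut every line parallel to $e_i$ into segments of $P$ edges, at the vertices whose $i$-th coordinate is divisible by $P$. In each segment choose a hub, and direct all the edges of the segment away from it. This orientation is fixed for the rest of the section. Paths are undirected unless we say otherwise.

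\begin{lemma}\label{lemma: orientation}\
\begin{enumerate}[(i)]
\item The boxes of distinct hubs are disjoint.
\item A vertex which is not a hub has out-degree at most $d$.
\item A directed path containing no hub, except possibly as its last vertex, has diameter at most $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two distinct hubs have intersecting boxes, and let $u\neq0$ be their difference. Then $\|u\|\leq R-1$, so $|\varphi(u)|\leq R^d-1<P$, and therefore $\varphi(u)=0$. The first non-zero coordinate of $u$ must then be divisible by $R$, which is impossible. This proves (i).

Let $x$ be a vertex which is not a hub. If $P\nmid x_i$, then $x$ is interior to a segment parallel to $e_i$, and has exactly one out-edge parallel to $e_i$. If $P\mid x_i$, then it has none. This gives (ii). It also shows that, along a path as in (iii), the $i$-th coordinate can no longer change once it is divisible by $P$. That coordinate therefore stays in an interval $[jP,(j+1)P]$, which gives (iii).
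\end{proof}

\subsection{The Warden's replies}

At any stage of the game, the \emph{load} $\ell(z)$ of a hub $z$ is the number of red edges with tail in $B(z)$. Let $D(z)$ be the set of vertices that can be reached from $z$ by a directed red path, including $z$ itself. An \emph{exit} of $z$ is a free edge with tail in $D(z)$. The set $D(z)$ can change only when Builder claims an exit of $z$. Moreover, if $\ell(z)\leq r$ then $D(z)\subseteq B(z)$, because a directed path from $z$ which leaves $B(z)$ has at least $r+1$ edges with tail in $B(z)$.

Every hub is \emph{open} at the start of the game. An open hub becomes \emph{lost} as soon as its load exceeds $r$. If it runs out of exits before this happens, then it becomes \emph{sealed}. Both of these states are permanent. Since $D(z)$ never changes after $z$ is sealed, we have at all times that
\begin{equation}\label{equation: inside box}
D(z)\subseteq B(z)\quad\text{for every hub $z$ which is not lost.}
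\end{equation}
Define the \emph{exceptional set} to be
\[X=\bigcup_{z\text{ lost}}B(z)\ \cup\bigcup_{z\text{ not lost}}D(z).\]
It contains every hub, and by~\eqref{equation: inside box} it can only grow during the game.

Suppose Builder has just claimed an edge with tail $u$, and that the states of the hubs have been updated. The Warden's \emph{reply} is as follows.
\begin{enumerate}[(R1)]
\item If $u\notin X$, she claims all free edges with tail $u$.
\item If $u\in D(z)$ for an open hub $z$, she claims $d-1$ exits of $z$, or all of them if there are fewer.
\end{enumerate}
In all other cases she does nothing. By Lemma~\ref{lemma: orientation}, a reply uses at most $d-1$ edges.

\begin{lemma}\label{lemma: invariants}
Suppose the Warden always makes these replies, and possibly claims other edges too. Then the following hold after each reply.
\begin{enumerate}[(i)]
\item If a vertex outside $X$ has a red out-edge, then all its other out-edges are blue.
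\item An open hub has no more exits than it had just before Builder's last move. In particular, it has at most $2d$ exits.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex which is outside $X$ now has always been outside $X$, so (R1) was applied when its first red out-edge was claimed. This proves (i).

For (ii), let $z$ be open. We may assume that Builder's last edge was an exit of $z$, directed from $u$ to $v$ say, as otherwise $z$ gained no exits. Let $Y$ be the set of vertices which this move added to $D(z)$. Each vertex of $Y$ can be reached from $v$ by a directed red path inside $Y$. By~\eqref{equation: inside box} we have $Y\subseteq B(z)$, and since the boxes are disjoint, $Y$ was disjoint from $X$ before the move. By (i), each vertex of $Y$ has at most one red out-edge, and if it has one then it has no free out-edge. Thus $Y$, if non-empty, is the vertex set of a single directed red path from $v$, and only the last vertex of this path can have free out-edges. That vertex is not a hub, so it has at most $d$ of them.

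Builder's move therefore removed one exit of $z$ and created at most $d$. Rule (R2) then removes $d-1$ exits, or all of them.
\end{proof}

\begin{lemma}\label{lemma: short paths}
Under the same assumption, every red path which avoids the boxes of all lost hubs has diameter at most $2P+2r$.
\end{lemma}
\begin{proof}
A reply changes neither the red edges nor the set of lost hubs, so we may assume that the Warden has just replied. Let $Q=v_0v_1\ldots v_h$ be such a path. If $Q$ avoids $X$, then by Lemma~\ref{lemma: invariants}(i) no vertex is the tail of two edges of $Q$. In this case $Q$ is the union of two directed paths with a common last vertex, and it has diameter at most $2P$ by Lemma~\ref{lemma: orientation}(iii).

Otherwise $Q$ meets $D(z)$ for some hub $z$ which is not lost. We show that every vertex $v_i$ of $Q$ is within distance $P+r$ of $z$. By~\eqref{equation: inside box} we may assume that $v_i\notin D(z)$. Reversing $Q$ if necessary, there is $j<i$ with $v_j\in D(z)$ and $v_{j+1}\notin D(z)$. We claim that, for $j<l\leq i$, the edge $v_{l-1}v_l$ is directed towards $v_{l-1}$, and $v_l\notin X$.

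For $l=j+1$, the edge has the stated direction because no red edge is directed out of $D(z)$. If $v_{j+1}$ were in $X$, it would lie in $D(z')$ for a hub $z'\neq z$ which is not lost. Then $v_j\in D(z)\cap D(z')$, contradicting the disjointness of the boxes. For $l>j+1$, we know inductively that $v_{l-1}\notin X$ and that $v_{l-1}$ has a red out-edge to $v_{l-2}$. By Lemma~\ref{lemma: invariants}(i), the edge $v_{l-1}v_l$ is directed towards $v_{l-1}$. If $v_l$ were in $X$, it would lie in $D(z')$ for a hub $z'$ which is not lost, and then so would $v_{l-1}$, a contradiction.

This proves the claim. Lemma~\ref{lemma: orientation}(iii) applies to the directed path $v_iv_{i-1}\ldots v_j$, and gives $\|v_i-z\|\leq\|v_i-v_j\|+\|v_j-z\|\leq P+r$.
\end{proof}

\subsection{Choosing which hubs to seal}

Let $S$ and $k$ be as in Theorem~\ref{theorem: confinement}. A \emph{chain} is a sequence of $k$ distinct hubs $z_1,\ldots,z_k$ such that $z_1$ is within distance $\Delta$ of $S$ and $\|z_{i+1}-z_i\|\leq\Delta$ for $1\leq i<k$. There are at most $|S|(2\Delta+1)^{dk}$ chains.

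\begin{lemma}\label{lemma: no lost chain}
Using her replies and finitely many bonus edges, the Warden can ensure that no chain ever consists entirely of lost hubs.
\end{lemma}
\begin{proof}
Divide the game into \emph{phases} of $a=2dM$ rounds. At the start of each phase, including the first, the Warden may \emph{select} one hub $z$ with $\ell(z)<\rho$. On each bonus turn of the phase, after her reply, she then claims an exit of $z$ if there is one. The load of $z$ stays below $\rho+a=r$ throughout the phase, and the phase contains at least $2d$ bonus turns. By Lemma~\ref{lemma: invariants}(ii), $z$ is sealed by the end of the phase. Thus a selected hub is never lost.

It remains to say which hub she selects. Put $\lambda=2^{1/a}$. The \emph{weight} of a chain $z_1,\ldots,z_k$ is $0$ if one of its hubs has been selected, and otherwise it is
\[\prod_{i=1}^k\lambda^{\min\{\ell(z_i),\,\rho\}-\rho}.\]
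Let $\Phi$ be the total weight of all chains. By~\eqref{equation: rho}, at the start of the game
\[\Phi\leq|S|(2\Delta+1)^{dk}\lambda^{-\rho k}\leq|S|2^{-k}<1.\]
At the start of a phase, let $w(z)$ be the total weight of the chains containing $z$, and let $W$ be the maximum of $w(z)$ over all hubs with $\ell(z)<\rho$. If $W>0$, the Warden selects a hub attaining this maximum, and otherwise she selects nothing. This decreases $\Phi$ by $W$.

Consider the $j$-th edge which Builder claims in the phase. As the boxes are disjoint, it increases the load of at most one hub $z$. It affects $\Phi$ only if $\ell(z)<\rho$ beforehand, in which case $w(z)\leq W$, and the weights of the chains containing $z$ are multiplied by $\lambda$. His previous $j-1$ edges have multiplied the weight of each chain by at most $\lambda^{j-1}$. So the $j$-th edge increases $\Phi$ by at most $(\lambda-1)\lambda^{j-1}W$, and the total increase during the phase is at most
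\[\sum_{j=1}^a(\lambda-1)\lambda^{j-1}W=(\lambda^a-1)W=W.\]
It follows that $\Phi<1$ at all times. A chain of lost hubs would have weight $1$, so there is never such a chain. Finally, only finitely many hubs lie in chains and none is selected twice, so only finitely many bonus edges are used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: confinement}]
The Warden plays as in Lemma~\ref{lemma: no lost chain}. None of the arguments above is affected by additional blue edges. Consider a red path from $s\in S$ to a vertex $y$, and list in order the lost hubs whose boxes it visits. By Lemma~\ref{lemma: short paths}, every subpath avoiding these boxes has diameter at most $2P+2r$. We obtain a sequence $s,z_1,\ldots,z_j,y$, with $j\geq0$, in which the $z_i$ are lost hubs and consecutive terms are within distance
\[r+1+(2P+2r)+1+r=\Delta\]
of each other. By cutting out the part between two occurrences of the same hub, we may assume that the $z_i$ are distinct. Lemma~\ref{lemma: no lost chain} gives $j\leq k-1$, and so $\|y-s\|\leq(j+1)\Delta\leq k\Delta$.
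\end{proof}

\subsection{Crossing games and percolation games}

\begin{proof}[Proof of Theorem~\ref{theorem: crossing}]
Maker plays arbitrarily on her first turn. From then on she acts as the Warden in the $M$-confinement game on the dual lattice, with
\[S=\{(x+\tfrac12,\tfrac12):1\leq x\leq m-1\}.\]
She regards the duals of Breaker's edges as red, and the duals of her own edges as blue. If the strategy asks for the dual of an edge outside the board, she just imagines that dual edge to be blue. She spends any unused allowance arbitrarily.

Here $k\leq2\log_2m$. If $c$ is small enough, then the bound on $m$ gives $k\Delta<n$. By Theorem~\ref{theorem: confinement}, no red path from $S$ ever reaches height $n+\frac12$. By Lemma~\ref{lemma: duality}, some path from the first column to the last avoids Breaker's edges when the board is full, and so Maker wins.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem: plane} and~\ref{theorem: all dimensions}(i)]
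Let $q>d-1$. Breaker acts as the Warden in the $M$-confinement game, with $M=\lceil1/(q-d+1)\rceil$ and $S=\{0\}$. Maker's edges then never join the origin to a vertex at distance $\Delta+1$ from it. After finitely many turns the strategy needs no more bonus edges, and Breaker uses them to claim free edges of the cube $[-\Delta-1,\Delta+1]^d$ until none is left. At that point every path from the origin to the boundary of the cube contains one of his edges, and he has won. This proves Theorem~\ref{theorem: all dimensions}(i). Theorem~\ref{theorem: plane} follows from the case $d=2$ and Proposition~\ref{proposition: pairing}.
\end{proof}

\section{The $(1,q)$-percolation game in high dimensions: Maker wins up to $q=d-O(d^{3/4})$}\label{section: Maker}

In this section we prove Theorem~\ref{theorem: all dimensions}(ii). Maker will walk away from the origin one edge at a time, watching her position through a linear map $\pi\colon\Z^d\to\R^5$. Although Breaker can block almost $d$ of her $2d$ possible steps, she will always have many steps left whose images make progress towards any given target. This lets her follow a slowly moving point of $\R^5$. We move this point so that only $O(d^{3/2})$ of Breaker's edges are ever mapped close to it. Few of Maker's neighbours can then be badly damaged, and she is able to avoid them.

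By increasing $C$, we may assume that $d$ is large. Put $\eta=d^{-1/4}$.

\begin{lemma}\label{lemma: directions}
For all large $d$ there are unit vectors $v_1,\ldots,v_d\in\R^5$ such that, for every $u\in\R^5$, all but at most $6\eta d$ indices $i$ satisfy $|\langle u,v_i\rangle|\geq\eta|u|$.
\end{lemma}
\begin{proof}
Fix a Euclidean $\eta$-net of the unit sphere with at most $(3/\eta)^5$ points, and choose the $v_i$ independently and uniformly from the sphere. For a unit vector $u$, the random variable $\langle u,v_i\rangle$ has density $\frac34(1-x^2)$ on $[-1,1]$, so $|\langle u,v_i\rangle|<2\eta$ with probability at most $3\eta$. By Chernoff's bound, the probability that this happens for more than $6\eta d$ indices is at most $e^{-\eta d}$. Since $(3/\eta)^5e^{-\eta d}<1$ for large $d$, we may fix the $v_i$ so that every point of the net has at most $6\eta d$ such indices. The lemma follows on approximating $u/|u|$ by a point of the net.
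\end{proof}

The next lemma provides the moving point.

\begin{lemma}\label{lemma: guide}
Suppose that finite measures $0=\mu_0\leq\mu_1\leq\mu_2\leq\cdots$ on $\R\times\R^4$ are revealed one at a time, and that each $\mu_{n+1}-\mu_n$ has total mass at most $1$. Put $\mu_n=0$ for $n<0$. There is a rule for constructing a function $F\colon\R\to\R^4$ such that:
\begin{enumerate}[(i)]
\item $F(0)=0$, and $\|F(\tau)-F(\tau')\|\leq48|\tau-\tau'|$ for all $\tau,\tau'$;
\item for each integer $n\geq0$, the restriction of $F$ to $(-\infty,n+1]$ depends only on $\mu_0,\ldots,\mu_n$;
\item for each integer $n$ we have $\mu_{n+1}(T_n)\leq6$, where
\[T_n=\{(\tau,y):n\leq\tau<n+1,\ \|y-F(\tau)\|<1\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in\R^4$ and $n\in\Z$, let $y^{[n]}\in\R^2$ consist of the first two coordinates of $y$ if $n$ is even, and of the last two if $n$ is odd. For $j\geq0$ and $n\in\Z$, put
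\[I_{j,n}=[n8^j,(n+1)8^j)\qquad\text{and}\qquad A_j=7^j\cdot\{0,2,4,6\}^2.\]
We shall choose points $a_{j,n}\in A_j$. We take $a_{j,n}=0$ for $n\leq2$. For $n\geq3$ we choose $a_{j,n}$ at time $(n-2)8^j$, that is, when the measure with this index is revealed.

These points define continuous functions $f_j\colon\R\to\R^4$ as follows: $f_j(\tau)^{[n]}$ is equal to $a_{j,n}$ on $I_{j,n}$, and moves linearly from $a_{j,n}$ to $a_{j,n+2}$ on $I_{j,n+1}$. Thus the two pairs of coordinates take turns to move. Since $f_j(\tau)=0$ for $\tau\leq2\cdot8^j$, we may define
\[F_j=\sum_{i\geq j}f_i\qquad\text{and}\qquad F=F_0.\]
The function $f_j$ is Lipschitz with constant $6(7/8)^j$, and these constants sum to $48$, so (i) holds. The restriction of $f_j$ to $I_{j,n}$ depends only on $a_{j,n-1}$, $a_{j,n}$ and $a_{j,n+1}$. It is therefore zero if $n\leq 1$, and is otherwise known at time $(n-1)8^j$. This gives (ii).

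We now describe the choices. Let $V_{j,n}$ be the set of all $(\tau,y)\in I_{j,n}\times\R^4$ such that
\begin{equation}\label{equation: slab}
\bigl\|(y-F_i(\tau))^{[\lfloor\tau/8^i\rfloor]}\bigr\|<7^i
\end{equation}
for every $i>j$. Let $U_{j,n}$ be the subset of $V_{j,n}$ on which~\eqref{equation: slab} holds for $i=j$ as well. If $i>j$ and $I_{j,n}\subseteq I_{i,n'}$, then
\[(n'-1)8^i\leq n8^j-8^i<(n-2)8^j.\]
Hence both the set $V_{j,n}$ and the restriction of $F_{j+1}$ to $I_{j,n}$ are known before $a_{j,n}$ has to be chosen. We have
\[U_{j,n}=\bigl\{(\tau,y)\in V_{j,n}:\|(y-F_{j+1}(\tau))^{[n]}-a_{j,n}\|<7^j\bigr\},\]
so the $16$ possible values of $a_{j,n}$ give $16$ disjoint subsets of $V_{j,n}$. For $n\geq3$, we choose a value for which
\begin{equation}\label{equation: pigeonhole}
\mu_{(n-2)8^j}(U_{j,n})\leq\tfrac1{16}\,\mu_{(n-2)8^j}(V_{j,n}).
\end{equation}

We claim that
\begin{equation}\label{equation: mass}
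\mu_{(n+1)8^j}(U_{j,n})\leq6\cdot8^j\quad\text{for all $j$ and $n$.}
\end{equation}
For $n\leq2$ this is clear, as the total mass is then at most $3\cdot8^j$. For $n\geq3$ we use induction on $n$, for all $j$ at once. Let $n'=\lfloor n/8\rfloor<n$. Then $V_{j,n}\subseteq U_{j+1,n'}$ and $(n-2)8^j\leq(n'+1)8^{j+1}$. A mass of at most $3\cdot8^j$ is added between times $(n-2)8^j$ and $(n+1)8^j$. So~\eqref{equation: pigeonhole} and the inductive hypothesis give
\[\mu_{(n+1)8^j}(U_{j,n})\leq\tfrac1{16}\cdot6\cdot8^{j+1}+3\cdot8^j=6\cdot8^j,\]
as claimed. Finally, if $(\tau,y)\in T_n$, then for every $i\geq0$
\[\|y-F_i(\tau)\|<1+\sum_{l=0}^{i-1}6\cdot7^l=7^i.\]
Thus $T_n\subseteq U_{0,n}$, and (iii) follows from the case $j=0$ of~\eqref{equation: mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: all dimensions}(ii)]
Take $v_1,\ldots,v_d$ from Lemma~\ref{lemma: directions}, and set
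\[\sigma=\frac1{200},\qquad\theta=\frac{\eta\sigma}{2},\qquad N=\left\lceil\frac{10^5}{\eta^2}\right\rceil,\qquad\pi(x)=\theta\sum_{i=1}^dx_iv_i.\]
Let $\deg_t(x)$ be the number of Breaker's edges at the vertex $x$ after $t$ rounds. Writing $\delta_y$ for the unit mass at $y$, define
\[\mu_n=\frac1{2dN}\sum_{x\in\Z^d}\deg_{nN}(x)\,\delta_{\pi(x)}.\]
Breaker claims at most $q+1\leq d$ edges per turn, so Lemma~\ref{lemma: guide} applies to these measures. Let $F$ be the function it produces, and put $\gamma(\tau)=(\tau,F(\tau))\in\R^5$. The curve $\gamma$ has Euclidean speed at most $100$, and Maker knows $\gamma(t/N)$ after $t$ rounds.

We show that, after each number $t$ of rounds, Maker can have a vertex $x^{(t)}$ which is joined to the origin by her edges and satisfies
\begin{equation}\label{equation: walker}
|\pi(x^{(t)})-\gamma(t/N)|\leq\sigma\qquad\text{and}\qquad\deg_t(x^{(t)})\leq d^{3/4}+q+1.
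\end{equation}
This suffices: the first coordinate of $\pi(x^{(t)})$ then tends to infinity, so Breaker never confines the origin to a finite component. We start with $x^{(0)}=0$. Suppose that~\eqref{equation: walker} holds for $t$, and write $x=x^{(t)}$, $\tau=t/N$ and $u=\pi(x)-\gamma(\tau)$.

Call a neighbour $y$ of $x$ \emph{useful} if $\langle u,\pi(y)-\pi(x)\rangle\leq-\eta\theta|u|$. By Lemma~\ref{lemma: directions}, one of $x+e_i$ and $x-e_i$ is useful for at least $d-6d^{3/4}$ indices $i$. If $y$ is useful, then
\[|\pi(y)-\gamma(\tau)|^2\leq|u|^2-2\eta\theta|u|+\theta^2\leq\max\{\theta^2,\ \sigma^2-3\theta^2\}=\sigma^2-3\theta^2,\]
where we used convexity in $|u|\in[0,\sigma]$ together with $\eta\sigma=2\theta\leq\sigma$. Hence
\[|\pi(y)-\gamma(\tau)|\leq\sigma-\frac{3\theta^2}{2\sigma}=\sigma-\frac{3\eta^2}{1600}.\]
Since $|\gamma(\tau+1/N)-\gamma(\tau)|\leq100/N\leq\eta^2/1000$, every useful neighbour satisfies the first condition in~\eqref{equation: walker} for $t+1$.

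Next, call a neighbour $y$ of $x$ \emph{damaged} if $\deg_t(y)>d^{3/4}$. To count the damaged neighbours we may suppose that Breaker claims no edges after round $t$, since this changes neither $\deg_t$ nor $\gamma(\tau)$. Every neighbour of $x$ is mapped by $\pi$ into the Euclidean ball of radius $1/100$ about $\gamma(\tau)$. A point $(\tau',y')$ of this ball satisfies
\[\|y'-F(\tau')\|\leq\tfrac1{100}+\tfrac{48}{100}<1,\]
so the ball lies in $T_n\cup T_{n+1}$, where $n=\lfloor\tau-1/100\rfloor$. Since $\tau\leq n+2$, Lemma~\ref{lemma: guide}(iii) gives
\[\sum_{y\text{ adjacent to }x}\deg_t(y)\leq2dN\mu_{n+2}(T_n\cup T_{n+1})\leq2dN(7+6).\]
There are thus at most $26d^{1/4}N=O(d^{3/4})$ damaged neighbours.

By~\eqref{equation: walker}, Breaker holds at most $d^{3/4}+q+1$ edges at $x$. If $C$ is large enough and $q\leq d-Cd^{3/4}$, then
\[d-6d^{3/4}>26d^{1/4}N+d^{3/4}+q+1.\]
So there is a useful, undamaged neighbour $y$ such that Breaker does not hold the edge $xy$. Maker claims this edge, or an arbitrary edge if she holds it already, and sets $x^{(t+1)}=y$. Breaker then claims at most $q+1$ edges, so~\eqref{equation: walker} holds for $t+1$.
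\end{proof}

\section{Other games}\label{section: other games}

We record three further consequences of Theorem~\ref{theorem: confinement}. The first is the counterpart of Theorem~\ref{theorem: crossing} in which Breaker is the stronger player.

\begin{proposition}\label{proposition: short boards}
For every $q>1$ there is $K>0$ such that Breaker wins the $(1,q)$-crossing game on $\Lambda_{m\times n}$ whenever $m\geq K\log 2n$.
\end{proposition}
\begin{proof}
Breaker acts as the Warden, with $S$ the first column of the board, and treats edges outside the board as in the proof of Theorem~\ref{theorem: crossing}. He wins provided that $m-1>(\lfloor\log_2n\rfloor+1)\Delta$.
\end{proof}

In the \emph{boosted} percolation game, studied in~\cite{DMS1,DMS2}, Maker may claim finitely many edges before play begins. This does not help her, so Breaker's win in Theorem~\ref{theorem: all dimensions}(i) does not depend on a quick attack on the origin.

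\begin{proposition}
If $q>d-1$, then Breaker wins the $(1,q)$-percolation game on $\Z^d$ even if Maker starts with an arbitrary finite set $E_0$ of edges.
\end{proposition}
\begin{proof}
Let $S$ consist of the origin and the endpoints of the edges in $E_0$. Breaker acts as the Warden, imagining that the edges of $E_0$ are blue and that Maker's later edges are red. In any path of Maker's edges from the origin, the part after the last edge of $E_0$ (or the whole path, if it uses no such edge) is a red path starting in $S$. So the path ends within distance $k\Delta$ of $S$. Breaker finishes by filling a large enough cube, as before.
\end{proof}

Finally, let $p>q$ be integers, and suppose that the $p+q$ moves of each round of the crossing game are interleaved in a fixed order in which Breaker never moves twice in succession. Then Maker has the allowance of the Warden with $M=q$, and so she wins on exponentially long boards. The same applies with the players exchanged. Both parts of~\cite[Conjecture~6.3]{DF1}, which predicts that one extra edge per round gains a factor $1+\varepsilon$ in the aspect ratio, therefore hold in a much stronger form for interleaved play.

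\section{Concluding remarks}\label{section: concluding remarks}

Theorem~\ref{theorem: confinement} relies on the Warden being able to answer each red edge before the next one is played. If Builder claims two edges per turn, then he can take two out-edges of any vertex he likes, and Lemma~\ref{lemma: invariants}(i) fails. For this reason our results do not decide~\cite[Conjecture~6.3]{DF1} as it is stated, nor the existence of a critical ratio on $\Z^2$ when $p$ and $q$ are both large. It is not clear to us whether playing in batches moves the transition.

\begin{question}
For a fixed integer $q\geq2$, does Maker win the $(q+1,q)$-crossing game on $\Lambda_{m\times n}$ for some $m=e^{\Omega(n)}$?
\end{question}

Let $L_p(n)$ be the greatest $m$ for which Maker wins the $(p,1)$-crossing game on $\Lambda_{m\times n}$. For fixed $1<p<2$, Theorem~\ref{theorem: crossing} and Proposition~\ref{proposition: long boards} show that $\log L_p(n)$ is at least of order $n$ and at most of order $n^2$. The upper bound comes from the number of moves which Breaker may need in order to win a game of Bridg-it, so the following problem is related to~\cite[Question~6.6]{DF1}.

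\begin{problem}
For fixed $1<p<2$, determine the order of growth of $\log L_p(n)$.
\end{problem}

On $\Z^3$, Maker wins the $(1,1)$-percolation game by~\cite{DF2} and Breaker wins the $(1,3)$-game by Theorem~\ref{theorem: all dimensions}, so the only undecided integer value of $q$ is $2$. More generally, the $(1,d-1)$-game on $\Z^d$, which is listed as open in~\cite{DMS2}, lies just outside the range of our strategy. We have not tried to optimise the error term in Theorem~\ref{theorem: all dimensions}(ii), and it would be interesting to know its true size.

\begin{question}
Is the critical value of $q$ for the $(1,q)$-percolation game on $\Z^d$ equal to $d-O(1)$? Is it equal to $d-1$ for any $d\geq3$?
\end{question}

\end{document}
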